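\documentclass[leqno,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cof}{{\rm cof}\,}
\newcommand{\sym}{{\rm sym}}
\newcommand{\Dg}{\mathcal{D}}
\newcommand{\Dl}{\mathcal{D}_{\rm loc}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Optimal flattening of Riemann metrics]
{Optimal flattening of Riemann metrics and Milnor's cartography problem for non-convex regions and variable curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least distortion of lengths with which a curved two-dimensional disc can be mapped to the plane. Milnor asked whether the cap needs the largest distortion among convex regions of the unit sphere with a given area, and Petrunin recently proved that it does.

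We solve this problem without assuming convexity or constant curvature. Every Riemannian disc with Gauss curvature $0\leq K\leq 1$ and area $2\pi(1-\cos\alpha)<2\pi$ can be immersed in the plane with infinitesimal distortion at most $\alpha/\sin\alpha$. A convex disc can be mapped onto a convex planar set with the same bound for all distances. In both cases the spherical cap is the only extremal. These statements follow from an estimate for curvature of arbitrary sign, whose constant specialises to that of Milnor and to that of Bonk and Lang. The proof removes the curvature in small steps, and bounds the cost of each step by a sharp symmetrisation inequality for the Hessian.
\end{abstract}

\maketitle

\section{Introduction}

Two questions meet in this paper:
\begin{itemize}
\item[(i)] How much must lengths be distorted on a planar map of a curved region?
\item[(ii)] How does curvature quantify the failure of a Riemann metric to have an equidimensional isometric immersion?
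\end{itemize}

\smallskip

A metric on a two-dimensional disc can be isometrically immersed in $\R^2$ exactly when its Gauss curvature vanishes. Otherwise the scale of every map varies, and the ratio of the largest scale to the smallest is called its distortion. Milnor \cite{Mi} showed in 1969 that the least distortion for a spherical cap of radius $\alpha$ is $\alpha/\sin\alpha$. He asked whether every convex spherical region of the same area can be mapped at least as well. The question, restated in \cite{P2}, was answered positively in 2026 by Petrunin \cite{P}, through a construction which subdivides the region and develops a tree in the plane.

Milnor's formulation makes two restrictions: the region is convex and its curvature is constant. Few countries satisfy the first, and the surface of the Earth does not satisfy the second. The problem considered here is whether the cap remains extremal when the region is merely simply connected and the curvature merely satisfies $0\leq K\leq 1$. To our knowledge, the answer was not known with either restriction removed. We show that it is positive with both removed, in Milnor's range of areas.

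\smallskip

For variable curvature, the earlier bi-Lipschitz results depend on integrals of curvature. Following Toro \cite{To}, M\"uller and \v{S}ver\'ak \cite{MSv} and Fu \cite{Fu}, Bonk and Lang \cite{BL} proved that a complete surface homeomorphic to $\R^2$, with $\int K_+<2\pi$, can be mapped onto the plane with distortion $(2\pi+\int K_-)/(2\pi-\int K_+)$. With the total curvature of the cap this constant equals $1/\cos\alpha$. Its logarithm is about three times too large for small caps, and it blows up at the hemisphere. The conformal version of the problem goes back to Chebyshev, see \cite{Mi, MOP}. Lower bounds for maps of geodesic balls were given by Kloeckner \cite{Kl}.

Question (ii) is central in non-Euclidean elasticity, where the deficit is measured in $L^2$ \cite{MS, KM}. Our starting point is Lewicka's inductive analysis of thin prestrained films \cite{Le}. There, an approximate isometry that has already been built serves as a change of variables. This makes the next order problem linear, with a curvature term as its only obstruction, and the cost of that term is found by minimising over linearised strains. We carry out this scheme in the supremum norm, with the induction running over the amount of curvature removed instead of the powers of the thickness.

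Several tools have other precedents. Linearised strain problems are classically dualised by Airy potentials; see \cite{Tob} for shells. Our dual inequality is proved by the level set method of Talenti \cite{Ta} and Bandle \cite{Ba}, and the Hessian norm behind it is studied in \cite{ABC}. Bi-Lipschitz maps were built from many small quasiconformal steps, without sharp constants, in \cite{BHS}. We do not use the results of \cite{P} or \cite{BL}.

\subsection{The set-up}

A {\em Riemannian disc} $(M,g)$ is a smooth surface diffeomorphic to the closed disc, with a metric that is smooth up to the boundary. We write $K$ for its Gauss curvature, $|M|$ for its area, $d_g$ for its path distance and $k_g$ for the geodesic curvature of $\partial M$. The disc is {\em convex} when $k_g\geq 0$. Define the infinitesimal and the global distortions:
\begin{equation*}
\begin{split}
\Dl(M)&=\inf\big\{L;~ |\xi|_g\leq |df(\xi)|\leq L|\xi|_g \mbox{ on } TM, \mbox{ for some smooth } f:M\to\R^2\big\},\\
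\Dg(M)&=\inf\big\{L;~ d_g(x,y)\leq |f(x)-f(y)|\leq Ld_g(x,y) \mbox{ on } M\times M, \mbox{ for some } f:M\to\R^2\big\}.
\end{split}
\end{equation*}
Without convexity, only the first quantity can be bounded through area and curvature. Indeed, a thin planar neighbourhood of a star with many legs is flat and has arbitrarily large $\Dg$.

Given a threshold $\kappa\geq 0$, we measure the curvature outside of the range $[0,\kappa]$ by:
$$\omega_+=\int_M(K-\kappa)_+\dd A,\qquad \omega_-=\int_MK_-\dd A.$$
Our only assumption is:
\begin{equation}\label{ass}
\omega_++\kappa|M|<2\pi.
\end{equation}
We then define $\alpha\in[0,\frac{\pi}{2})$ and $L\geq 1$, with the convention $0/\sin 0=1$, through:
\begin{equation}\label{L}
\kappa|M|=(2\pi-\omega_+)(1-\cos\alpha),\qquad
L=\frac{2\pi+\omega_-}{2\pi-\omega_+}\cdot\frac{\alpha}{\sin\alpha}.
\end{equation}

\subsection{The main results}

The first result puts no condition on the shape of the boundary or on the sign of the curvature:

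\begin{thm}\label{t1}
Every Riemannian disc satisfying (\ref{ass}) has $\Dl(M)\leq L$.
\end{thm}

For convex discs of nonnegative curvature, the same constant controls all distances:

\begin{thm}\label{t2}
Let $(M,g)$ be a convex Riemannian disc with $K\geq 0$, satisfying (\ref{ass}). Then there is a map $f$ of $M$ onto a convex subset of $\R^2$, such that:
$$d_g(x,y)\leq |f(x)-f(y)|\leq L\,d_g(x,y)\qquad\mbox{for all }\; x,y\in M.$$
\end{thm}

Both estimates are optimal when $K\geq 0$, and they solve the extremal problem:

\begin{thm}\label{t3}
Let $\kappa=1$ and $\alpha\in(0,\frac{\pi}{2})$.
\begin{itemize}
\item[(i)] For each $\omega_+\in[0,2\pi)$, the supremum of $\Dl$ over discs with $K\geq 0$ and the given values of $\alpha,\omega_+$ equals $L$. So does the supremum of $\Dg$ over the convex ones.
\item[(ii)] Let $0\leq K\leq 1$ and $|M|=2\pi(1-\cos\alpha)$. Then $\Dl(M)\leq\alpha/\sin\alpha$, with equality if and only if $M$ is isometric to a cap of the unit sphere. If $M$ is convex, the same holds for $\Dg(M)$.
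\end{itemize}
\end{thm}

In Milnor's original setting we recover the bound of \cite{P}, together with convexity of the image and the case of equality:

\begin{cor}\label{c4}
A closed convex set $U\subset\mathbb{S}^2$ of area $2\pi(1-\cos\alpha)\in(0,2\pi)$ can be mapped onto a convex planar set with distortion at most $\alpha/\sin\alpha$. Unless $U$ is a cap, the distortion can be made strictly smaller.
\end{cor}

Some comments are in order:
\begin{itemize}
\item[(i)] Theorem \ref{t3} (ii) covers every smoothly bounded, simply connected spherical region smaller than a hemisphere. The bound on $\Dl$ extends to the area $2\pi$ by exhaustion.
\item[(ii)] For $\kappa=0$, the constant $L$ is that of Bonk and Lang. In general one may minimise $L$ over $\kappa$.
\item[(iii)] In the language of \cite{Le}, Theorem \ref{t1} gives for each $L'>L$ a planar deformation $u$ of the prestrained body with the pointwise bound ${\rm dist}\big((\nabla u)g^{-1/2},SO(2)\big)\leq\sqrt{2}\,\frac{L'-1}{L'+1}$.
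\item[(iv)] We do not claim that $L$ is optimal when $\omega_->0$. Non-convex regions of area between $2\pi$ and $4\pi$ are not covered.
\end{itemize}

\subsection{The plan of the paper}
Section \ref{s2} contains two inequalities for the negative part of the Hessian. In section \ref{s3} we dualise them to obtain linearised strains, with eigenvalues in $[0,1]$, that move curvature to the boundary at a prescribed rate. In section \ref{s4} each such strain is matched with an exact metric, with a uniform error. Section \ref{s5} iterates this step and proves Theorems \ref{t1} and \ref{t2}. Theorem \ref{t3} and Corollary \ref{c4} are proved in section \ref{s6}.

\subsection{Notation}
We identify $\R^2$ with $\mathbb{C}$ and write $\D_r=\{|z|<r\}$, $\D=\D_1$. For numbers and measures, $a_\pm\geq 0$ are the positive and negative parts. Symmetric $2$-tensors are identified with endomorphisms through the metric. By $\tr_\pm T$ we denote the sum of the positive or negative parts of the eigenvalues of $T$, and $\cof T=(\tr\, T)Id-T$. The symbol $|\cdot|$ stands for the area of a region and the length of a curve. The Hessian $\nabla^2$ is always the covariant one.

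\section{Two inequalities for the negative part of the Hessian}\label{s2}

Let $(\Sigma,g)$ be a Riemannian disc. We use Alexandrov's inequality \cite[Section 2.2]{BZ}, valid for $\kappa\geq 0$ and every smooth subdisc $D\subset\Sigma$:
\begin{equation}\label{alex}
|\partial D|^2\geq 2\Big(2\pi-\int_D(K-\kappa)_+\dd A\Big)|D|-\kappa|D|^2.
\end{equation}

Let $\phi$ be a Morse function on $\Sigma$, with $\phi\leq 0$ on $\partial\Sigma$ and $t_*=\max\phi>0$. For a regular value $t\in(0,t_*)$, the set $\{\phi=t\}$ consists of finitely many disjoint Jordan curves in the interior of $\Sigma$. Let $\Omega_t$ be the union of the open discs that they bound. It is a disjoint union of discs, and its boundary $\Gamma_t$ consists of the outermost curves.

The set $\Sigma\setminus\bar\Omega_t$ is connected, contains $\partial\Sigma$ and avoids $\{\phi=t\}$, so $\phi<t$ on it. Hence $\{\phi>t\}\subset\Omega_t$, the gradient of $\phi$ points into $\Omega_t$ along $\Gamma_t$, and $\bar\Omega_{t'}\subset\Omega_t$ for $t'>t$. If $\mathbf{t}$ is a unit tangent to $\Gamma_t$, then by the Gauss--Bonnet theorem:
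\begin{equation}\label{GB}
-\int_{\Gamma_t}\frac{\nabla^2\phi(\mathbf{t},\mathbf{t})}{|\nabla\phi|}=\int_{\Gamma_t}k_g\geq 2\pi-\int_{\Omega_t}K\dd A.
\end{equation}
Over an interval of regular values the level curves move by an isotopy. On such intervals $\mu(t)=|\Omega_t|$ is therefore smooth, and:
\begin{equation}\label{mu}
\mu'(t)=-\int_{\Gamma_t}|\nabla\phi|^{-1}.
\end{equation}
At the finitely many critical values $\mu$ may jump down, and $\mu(t)\to 0$ as $t\to t_*$.

\begin{lemma}\label{lB}
Let $\nu$ be a probability measure on $\Sigma$, and let $\beta\geq 0$, $\Theta>0$ satisfy $(K\dd A+\beta\nu)_+(\Sigma)\leq 2\pi-\Theta$. Then, for every smooth $\phi$ with $\phi\leq 0$ on $\partial\Sigma$:
$$\int_\Sigma\tr_-\nabla^2\phi\dd A\geq(\Theta+\beta)\int_\Sigma\phi\dd\nu.$$
\end{lemma}
\begin{proof}
By approximation in $\mathcal{C}^2$ we may take $\phi$ to be Morse, and we may assume $t_*>0$. By the coarea formula and (\ref{GB}), the left hand side is at least:
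$$\int_0^{t_*}\big(\Theta+\beta\nu(\Omega_t)\big)\dd t\geq(\Theta+\beta)\int_0^{t_*}\nu(\Omega_t)\dd t\geq(\Theta+\beta)\int_\Sigma\phi_+\dd\nu. \qedhere$$
\end{proof}

The next inequality is the source of the sharp constant. The main difficulty lies in the holes of the sets $\{\phi>t\}$, which cause the jumps of $\mu$.

\begin{lemma}\label{lA}
Let $\kappa,\Theta>0$ and $\alpha\in(0,\frac{\pi}{2})$ satisfy:
\begin{equation}\label{hyp}
\int_\Sigma(K-\kappa)_+\dd A\leq 2\pi-\Theta,\qquad\kappa|\Sigma|=\Theta(1-\cos\alpha).
\end{equation}
Let $\zeta:\Sigma\to[0,1]$ and $\phi$ be smooth, with $\phi\leq 0$ on $\partial\Sigma$ and $\int_\Sigma\zeta\phi\dd A\geq|\Sigma|$.
\begin{itemize}
\item[(i)] There holds:
\begin{equation}\label{main}
N:=\int_\Sigma\tr_-\big(\nabla^2\phi+\kappa(\zeta\phi-1)Id\big)\dd A\;\geq\;\Lambda:=\Theta\,\frac{\alpha\sin\alpha}{1-\alpha\cot\alpha}.
\end{equation}
\item[(ii)] Assume that for some $\eta\in(0,1)$ and all smooth open sets $D$ with closure in the interior of $\Sigma$:
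\begin{equation}\label{eta}
|D|\geq(1-\eta)|\Sigma|\quad\Rightarrow\quad|\partial D|^2\geq(1+\eta)\big(2\Theta|D|-\kappa|D|^2\big).
\end{equation}
Then $N\geq\Lambda+c$, where $c\in(0,1]$ depends only on $\eta$ and on a compact subset of $(0,\frac{\pi}{2})\times(0,2\pi]$ containing $(\alpha,\Theta)$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf 1.} Rescaling $g$, we take $\kappa=1$. We may assume that $\phi$ is Morse: approximate it in $\mathcal{C}^2$, subtract a small constant, and multiply by a constant close to $1$. Since $\zeta\phi\leq\phi_+$, we have:
$$I:=\int_0^{t_*}\mu-|\Sigma|\geq 0,\qquad\int_{\Omega_t}\zeta\phi\dd A\leq t\mu(t)+\int_t^{t_*}\mu.$$
Let $T$ be the tensor in (\ref{main}) and fix a regular value $t\in(0,t_*)$. Put:
$$F(t)=\int_{\Gamma_t}|\nabla\phi|=-\int_{\Omega_t}\Delta_g\phi\dd A.$$
We use $\tr_-T\geq-\tr\,T$ on $\Omega_t$, and $\tr_-T\geq-T(\mathbf{t},\mathbf{t})$ on the curves $\Gamma_y$ with $0<y<t$, which are disjoint from $\Omega_t$. The coarea formula and (\ref{GB}), (\ref{mu}), (\ref{hyp}) give:
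$$N\geq F(t)-2(t-1)\mu(t)-2\int_t^{t_*}\mu+\int_0^t\big(\Theta-\mu(y)+(y-1)\mu'(y)\big)\dd y.$$
Set $\mu(0-)=|\Sigma|$ and let $a_j>0$ be the sizes of the jumps of $\mu$, located at $t_j\in[0,t_*)$. Then:
$$\int_0^t(y-1)\mu'(y)\dd y=(t-1)\mu(t)+|\Sigma|-\int_0^t\mu+\sum_{t_j<t}(t_j-1)a_j.$$
Calling $B=(N+2I)/\Theta-\cos\alpha$, we arrive at:
\begin{equation}\label{level}
F(t)+(t-1)\big(\Theta-\mu(t)\big)\leq\Theta B+\sum_{t_j<\min\{t,1\}}a_j.
\end{equation}

\smallskip

{\bf 2.} Define $u:[0,\alpha]\to[-1,t_*-1]$ by:
$$u(r)=t-1\quad\mbox{ when }\quad\mu(t+)\leq\Theta(1-\cos r)\leq\mu(t-).$$
This function is continuous, nonincreasing and smooth off a finite set, hence absolutely continuous. It is constant on one interval for each jump of $\mu$; we call these intervals plateaus. Moreover:
\begin{equation}\label{uint}
u(\alpha)=-1,\qquad\Theta\int_0^\alpha u\sin r\dd r=I.
\end{equation}
Let $Z$ be the union of the plateaus on which $u<0$, and write $\mathcal{L}u=u\cos r-u'\sin r$. We claim that:
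\begin{equation}\label{ode}
\mathcal{L}u\leq 0\quad\mbox{a.e. in } Z,\qquad\mathcal{L}u(r)\leq B+|Z\cap(r,\alpha)|\quad\mbox{a.e. outside } Z.
\end{equation}
The first bound is clear. Adding (\ref{alex}) over the components of $\Omega_t$ gives $|\Gamma_t|^2\geq 2\Theta\mu-\mu^2=\Theta^2\sin^2r$. Off the plateaus, the Cauchy--Schwarz inequality and (\ref{mu}) thus yield:
\begin{equation}\label{CS}
F\geq\frac{|\Gamma_t|^2}{|\mu'|}\geq-\Theta\,u'\sin r.
\end{equation}
The sum in (\ref{level}) equals $\Theta\int_{Z\cap(r,\alpha)}\sin$, so the second bound holds off the plateaus. On a plateau $[r',r'']$ where $u\geq 0$, we have $\mathcal{L}u\leq u(r')\cos r'$. The second bound then follows by approaching $r'>0$ from the left and using $u'\leq 0$.

\smallskip

{\bf 3.} Let $s(r)=1-r\cot r$. Its Taylor series starts with $r^2/3$ and has nonnegative coefficients. Hence, on $(0,\frac{\pi}{2})$:
\begin{equation}\label{s}
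0<s<1,\qquad s\leq\frac{r}{2}s'\leq\frac{\pi}{4}s',\qquad(s'\sin^2r)'=2\sin^2r.
\end{equation}
Since $\mathcal{L}u=-(u/\sin r)'\sin^2r$, integration by parts and (\ref{uint}) give:
$$\int_0^\alpha s'\,\mathcal{L}u\dd r=s'(\alpha)\sin\alpha+\frac{2I}{\Theta}.$$
On the other hand, with $\bar B=\max\{B,1\}$, we get from (\ref{ode}) and Fubini's theorem:
\begin{equation}\label{upper}
\int_0^\alpha s'\,\mathcal{L}u\dd r\leq\bar Bs(\alpha)-\int_Z(\bar Bs'-s)\dd r\leq\bar Bs(\alpha).
\end{equation}
Thus $\bar B\geq s'(\alpha)\sin\alpha/s(\alpha)\geq 2\sin\alpha/\alpha>1$, and so $\bar B=B$. Because $s'(\alpha)\sin\alpha+s(\alpha)\cos\alpha=\alpha\sin\alpha$, the last two displays imply:
\begin{equation}\label{fin}
N\geq\Lambda+2I\Big(\frac{1}{s(\alpha)}-1\Big).
\end{equation}
This proves (i).

\smallskip

{\bf 4.} For (ii) we may assume $N\leq\Lambda+1$. Then $I$ and $B$ are bounded by (\ref{fin}), and $\mathcal{L}u$ is bounded from above by (\ref{ode}). Since $u(\alpha)=-1$, it follows that $u<0$ on an interval $J=(\alpha-c_1,\alpha)$ of controlled length. We shorten it so that $1-\cos r\geq(1-\eta)(1-\cos\alpha)$ on $J$.

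On $J\setminus Z$, condition (\ref{eta}) improves (\ref{CS}) by the factor $1+\eta$. As $u<0$, we obtain there $(1+\eta)\mathcal{L}u\leq B+|Z\cap(r,\alpha)|$. Since $B>1$, the bound in (\ref{ode}) improves by at least $\eta/(1+\eta)$. On $Z$ we have $Bs'-s\geq(1-\frac{\pi}{4})s'$ by (\ref{s}). The last term in (\ref{upper}) may therefore be decreased by $\min\{\frac{\eta}{1+\eta},1-\frac{\pi}{4}\}\int_Js'$, which gives (ii).
\end{proof}

\section{The linearised problem}\label{s3}

Let $\mathcal{T}$ be the space of smooth functions on $\Sigma$ with zero normal derivative on $\partial\Sigma$. Let $\mathcal{K}$ be the set of measurable fields of symmetric endomorphisms $E$ with $0\leq E\leq Id$. This set is convex, weakly-$*$ compact in $L^\infty$ and invariant under $\cof$.

We say that $E\in\mathcal{K}$ has the {\em bulk rate} $q\in L^\infty(\Sigma)$ and the {\em boundary rate} $\lambda$, which is a measure on $\partial\Sigma$, provided that:
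\begin{equation}\label{rate}
-\int_\Sigma\langle\cof E,\nabla^2\phi\rangle\dd A=\int_\Sigma q\phi\dd A+\int_{\partial\Sigma}\phi\dd\lambda\qquad\mbox{for all }\;\phi\in\mathcal{T}.
\end{equation}
The meaning of (\ref{rate}), made precise in section \ref{s4}, is that the strain $E$ changes the measures $K\dd A$ and $k_g\dd s$ at the rates $q\dd A$ and $\lambda$. Taking $\phi=1$ shows that $\lambda(\partial\Sigma)=-\int q\dd A$.

\begin{lemma}\label{dual}
\begin{itemize}
\item[(i)] Assume (\ref{hyp}) and let $\zeta:\Sigma\to[0,1]$ be smooth. There is $E\in\mathcal{K}$ with a boundary rate $\lambda\geq 0$ and the bulk rate:
\begin{equation}\label{b}
q=\zeta(\kappa\,\tr\,E-b),\qquad\mbox{where }\quad b\,|\Sigma|=\Lambda+\kappa\int_\Sigma\tr\,E\dd A.
\end{equation}
Under (\ref{eta}), the same holds with $\Lambda+c$ in place of $\Lambda$.
\item[(ii)] In the setting of Lemma \ref{lB}, let $\nu$ have a smooth density. There is $E\in\mathcal{K}$ with $q\dd A=-(\Theta+\beta)\nu$ and $\lambda\geq 0$. There is also $E\in\mathcal{K}$ with $q\dd A=(\Theta+\beta)\nu$ and $\lambda\leq 0$.
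\end{itemize}
\end{lemma}
\begin{proof}
{\bf 1.} For $E\in\mathcal{K}$, define $q=q_E$ by (\ref{b}), and put:
$$\mathcal{J}(E,\phi)=\int_\Sigma\big(\langle\cof E,\nabla^2\phi\rangle+q_E\,\phi\big)\dd A.$$
This expression is affine and weakly-$*$ continuous in $E$, and linear in $\phi$. If $m$ denotes the average of $\zeta\phi$, then:
$$\mathcal{J}(E,\phi)=\int_\Sigma\langle\cof E,T\rangle\dd A-m\Lambda,\qquad T=\nabla^2\phi+\kappa(\zeta\phi-m)Id.$$
Let $\phi$ belong to the cone $\mathcal{T}_-=\{\phi\in\mathcal{T};~\phi\leq 0\mbox{ on }\partial\Sigma\}$. Then $\int\tr\,T\dd A=0$, so:
$$\max_{E\in\mathcal{K}}\mathcal{J}(E,\phi)=\int_\Sigma\tr_+T\dd A-m\Lambda=\int_\Sigma\tr_-T\dd A-m\Lambda\geq 0.$$
The last inequality is trivial for $m\leq 0$. For $m>0$ it is Lemma \ref{lA} applied to $\phi/m$.

By the minimax theorem \cite{Fan}, a single $E\in\mathcal{K}$ satisfies $\mathcal{J}(E,\cdot)\geq 0$ on all of $\mathcal{T}_-$. Consequently $-\mathcal{J}(E,\phi)$ depends only on the trace of $\phi\in\mathcal{T}$, and it is nonnegative on nonnegative traces. Every smooth function on $\partial\Sigma$ is such a trace, so this functional is given by a measure $\lambda\geq 0$. This proves (i).

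\smallskip

{\bf 2.} The first claim in (ii) follows in the same way, from Lemma \ref{lB} and the identity $\int\tr_+\nabla^2\phi=\int\tr_-\nabla^2\phi$ valid on $\mathcal{T}$. Replacing $E$ by $Id-E$ reverses the signs of both rates.
\end{proof}

\section{Matching a linearised strain with an exact metric}\label{s4}

The strains in Lemma \ref{dual} are only bounded, and the induction will give no control on the derivatives of the metrics. We therefore need a matching statement whose error depends on very little.

Fix $0<r_0<r_1<1$ and $C_0\geq 1$. A Riemannian disc $(\Sigma,g)$ with $\D_{r_1}\subset\Sigma\subset\bar\D$ is called {\em controlled} if $K=0$ outside $\D_{r_0}$ and:
\begin{equation}\label{control}
C_0^{-1}|dx|^2\leq g\leq C_0|dx|^2,\qquad|K|\leq C_0,\qquad\int_{\partial\Sigma}(k_g)_-\dd s\leq C_0.
\end{equation}
In this section, all constants depend only on $r_0$, $r_1$ and $C_0$.

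By uniformisation, there is an orientation preserving smooth diffeomorphism $\Upsilon:\bar\D\to\Sigma$ with $\Upsilon(0)=0$ and $\Upsilon^*g=e^{2w}|dz|^2$. In the coordinate $z=re^{i\varphi}$, the total curvature measure $\Xi=K\dd A+k_g\dd s$ equals $-\Delta w\dd z$ in $\D$ and $(1+\partial_rw)\dd\varphi$ on $\partial\D$. It has mass $2\pi$, and Green's formula gives, with a constant $c_w$:
\begin{equation}\label{green}
w(z)=c_w+\int_{\bar\D}G(z,y)\dd\Xi(y),\qquad G(z,y)=-\frac{1}{2\pi}\big(\log|z-y|+\log|1-\bar yz|\big).
\end{equation}
With $P$ denoting the Poisson kernel, we record that:
\begin{equation}\label{kernel}
\begin{split}
&\partial_rG(z,y)=-\tfrac{1}{2\pi}\qquad\mbox{for }\;|y|<|z|=1,\\
&G(z,y)=-\tfrac{1}{\pi}\log|z-y|,\quad r\partial_rG(z,y)=P(z,y)-\tfrac{1}{2\pi}\qquad\mbox{for }\;|z|<|y|=1.
\end{split}
\end{equation}

\begin{lemma}\label{apriori}
For a controlled disc, there holds:
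\begin{itemize}
\item[(i)] If $\D_r\subset\Sigma$ and $|x|<r$, then $1-|\Upsilon^{-1}(x)|\geq(r-|x|)^{C_0}/C$. In particular, $\Upsilon^{-1}(\bar\D_{r_0})\subset\D_R$ for a constant $R<1$.
\item[(ii)] $|\Xi|(\bar\D)\leq C$, $\;|w|\leq C$ on $\D_R$, and $|\nabla w(z)|\leq C/(1-|z|)$ on $\D$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $\Upsilon$ is $C_0$-quasiconformal. A $C_0$-quasiconformal map $\Psi$ of $\D$ into itself with $\Psi(0)=0$ satisfies $1-|\Psi(z)|\geq(1-|z|)^{C_0}/C$, and it is $\frac{1}{C_0}$-H\"older on each compact subset, with uniform constants \cite[Chapter II]{LV}. The first property, applied to $\Upsilon^{-1}(r\,\cdot)$, gives (i).

The bound on $|\Xi|$ follows from (\ref{control}) and $\Xi(\bar\D)=2\pi$. The interior part of $\Xi$ is supported in $\D_R$. By H\"older continuity of $\Upsilon$, its variation on any disc of radius $t$ is at most $Ct^{2/C_0}$, so its potential is bounded. Thus $|w-c_w|\leq C$ on $\D_R$. The $g$-area of $\Upsilon(\D_R)$ is bounded from above and below, which gives $|c_w|\leq C$. Now the density $Ke^{2w}$ is bounded, and the gradient estimate follows from (\ref{green}).
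\end{proof}

\begin{lemma}\label{step}
Let $(\Sigma,g)$ be controlled. Let $E\in\mathcal{K}$ have a boundary rate $\lambda$ of one sign and a bulk rate $q=a\,\tr\,E+p$. Assume that $a$, $p$ are smooth, vanish outside $\D_{r_0}$, and $|a|+|da|_g+|p|\leq C_0$. Then there is a constant $\tau_0>0$ such that for every $\tau\in(0,\tau_0)$ there exists a Riemannian disc $(\Sigma',g')$, with $\Sigma'\subset\Sigma$ and:
\begin{itemize}
\item[(i)] If $\D_r\subset\Sigma$, then $\D_{r-\tau^2}\subset\Sigma'$.
\item[(ii)] $(1-C\tau^{3/2})\,g\leq g'\leq(1+2\tau+C\tau^{3/2})\,g$ on $\Sigma'$.
\item[(iii)] $|\Sigma'|_{g'}\leq|\Sigma|_g+\tau\int_\Sigma\tr\,E\dd A+C\tau^{3/2}$.
\item[(iv)] $K'=0$ outside $\D_{r_0}$, and:
$$K'\dd A'=K\dd A+a(\!\dd A'-\dd A)+\big(\tau p+\OO(\tau^{3/2})\big)\dd A.$$
\item[(v)] $\int_{\partial\Sigma'}(k_{g'})_-\dd s'\leq(1+\tau^2)\big(\int_{\partial\Sigma}(k_g)_-\dd s+\tau\lambda_-(\partial\Sigma)\big)$.
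\end{itemize}
\end{lemma}
\begin{proof}
{\bf 1.} We work in the coordinate $z$, where $E$ is a field of symmetric matrices. We first split off from $E$ a symmetric gradient. Put $\sigma=\frac12(E_{11}-E_{22})+iE_{12}$ and:
$$v(z)=-\frac{1}{\pi}\int_\D\Big(\frac{\sigma(y)}{y-z}+\frac{z^3\,\overline{\sigma(y)}}{1-\bar yz}\Big)\dd y.$$
Then $\bar\partial v=\sigma$ in $\D$, and ${\rm Re}(\bar zv)=0$ on $\partial\D$, so $v$ is tangent to the circle. By the standard estimates for the Cauchy transform of a bounded function \cite[Chapter 4]{AIM}, we have $v\in W^{1,2}(\D)$ and:
\begin{equation}\label{loglip}
|v|\leq C,\qquad|v(z)-v(y)|\leq C|z-y|\log\frac{4}{|z-y|}\qquad\mbox{on }\;\bar\D.
\end{equation}
The traceless parts of $E$ and $\sym\nabla v$ agree. Hence, for a scalar $H$ with $\|H\|_{L^2}\leq C$:
\begin{equation}\label{split}
E=\sym\nabla v+H\,Id.
\end{equation}

\smallskip

{\bf 2.} We now identify $H$. In terms of the covariant derivative of $g$, (\ref{split}) reads $E=\sym\nabla^gv+\dot w\,Id$, where $\dot w=H-v\cdot\nabla w$. Given $\phi\in\mathcal{T}$, the tensor $S=\cof\nabla^2\phi$ satisfies ${\rm div}_gS=-K\,d\phi$. On the boundary, with the outer unit normal $\mathbf{n}$, we have $S(\mathbf{n},v)=k_g\,d\phi(v)$, because $v$ is tangent and $\partial_{\mathbf{n}}\phi=0$. Integration by parts gives:
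$$\int\langle\cof E,\nabla^2\phi\rangle\dd A=\int\langle E,S\rangle\dd A=\int_{\bar\D}v\cdot\nabla\phi\dd\Xi+\int_\D\dot w\,\Delta\phi\dd z.$$
Write $\dot\Xi=q\dd A+\lambda$. This measure has zero mass, and $|\dot\Xi|(\bar\D)\leq C$ since $\lambda$ has one sign. By (\ref{rate}):
$$-\int_\D\dot w\,\Delta\phi\dd z=\int\phi\dd\dot\Xi+\int v\cdot\nabla\phi\dd\Xi.$$
Up to a constant, $\phi(y)=-\int_\D G(z,y)\Delta\phi(z)\dd z$, and $\Delta\phi$ can be any smooth function of zero mean. Hence $\dot w$ equals $\int G\dd\dot\Xi+\int v(y)\cdot\nabla_yG\dd\Xi$, up to a constant $\dot c$. Adding $v\cdot\nabla w$, we obtain:
\begin{equation}\label{H}
\begin{split}
&H(z)=\dot c+\int G(z,y)\dd\dot\Xi(y)+\int G_v(z,y)\dd\Xi(y),\\
&\mbox{where }\quad G_v(z,y)=v(z)\cdot\nabla_zG+v(y)\cdot\nabla_yG.
\end{split}
\end{equation}
Integrating in $z$ shows that $|\dot c|\leq C$.

\smallskip

{\bf 3.} Introduce the scales:
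$$\rho=\tau^{2C_0+1},\qquad\delta=\rho^6,\qquad\ell=|\log\tau|.$$
The interior parts of $\Xi$ and $\dot\Xi$ have bounded densities supported in $\D_R$. By (\ref{kernel}), (\ref{loglip}) and (\ref{H}), there holds on $\D_{1-\rho/2}$:
$$|H|\leq C\ell,\qquad|H(z)-H(z')|\leq C\rho^{-2}|z-z'|^{1/2}.$$
Let $v_\delta$, $E_\delta$ be the convolutions with a radial mollifier at scale $\delta$. On $\bar\D_{1-\rho}$ we get:
\begin{equation}\label{moll}
\begin{split}
&|v_\delta-v|\leq C\delta\ell,\qquad|\nabla v_\delta|\leq C\ell,\qquad 0\leq E_\delta\leq Id,\\
&E_\delta=\sym\nabla v_\delta+H\,Id+\OO(\rho).
\end{split}
\end{equation}
Set $\tilde v=v_\delta$ on $\bar\D_{1-\rho}$ and $\tilde v=v$ on $\partial\D$. On the union of these two sets, define:
$$\Phi(z)=\frac{z+\tau\tilde v(z)}{\sqrt{1+\tau^2|\tilde v(z)|^2}}.$$
The map $\Phi$ sends $\partial\D$ into itself. For $z\in\bar\D_{1-\rho}$ and every $y$ in the domain of $\Phi$, we have $|\tilde v(z)-\tilde v(y)|\leq C\ell|z-y|$, and so:
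\begin{equation}\label{Phi}
\Phi(z)-\Phi(y)=z-y+\tau\big(\tilde v(z)-\tilde v(y)\big)+\OO(\tau^2\ell)|z-y|.
\end{equation}
In particular $\Phi$ is a smooth embedding of $\bar\D_{1-\rho}$.

On this disc $|{\rm Re}(\bar z\tilde v)|\leq C\ell(1-|z|)$, which implies $1-|\Phi(z)|=(1+\OO(\tau\ell))(1-|z|)$. Put $\varrho=1-2\rho$. By a degree argument, $\Phi(\D_{1-\rho})\supset\bar\D_\varrho$. We define $\Sigma'$ as the smooth disc $\Phi^{-1}(\bar\D_\varrho)$, transported by $\Upsilon$. It contains $\Upsilon(\D_{1-3\rho})$, so (i) follows from Lemma \ref{apriori} (i).

\smallskip

{\bf 4.} We now prescribe the new curvature. Let $q_\delta=a\,\tr\,E_\delta+p$ and $\dot\Xi_\delta=q_\delta\dd A+\lambda$. By Lemma \ref{apriori} (ii), the functions $ae^{2w}$ and $G(z,\cdot)ae^{2w}$ are bounded in $W^{1,1}(\R^2)$, uniformly in $z$. Moving the mollifier onto them yields:
\begin{equation}\label{weak}
\dot\Xi_\delta(\bar\D)=\OO(\delta),\qquad\int G(z,y)\dd(\dot\Xi_\delta-\dot\Xi)(y)=\OO(\delta).
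\end{equation}
Let $\Xi'=\vartheta\,\Phi_*(\Xi+\tau\dot\Xi_\delta)$, where $\vartheta=1+\OO(\delta)$ normalises the mass to $2\pi$. On $\bar\D_\varrho$, define:
$$w'(z)=c_w+\tau\dot c+\int_\D G\Big(\frac{z}{\varrho},\frac{y}{\varrho}\Big)\dd\Xi'(y)+\int_{\partial\D}G(z,y)\dd\Xi'(y),$$
and set $g'=\Phi^*(e^{2w'}|dz|^2)$. The interior part of $\Xi'$ has a smooth density supported in $\D_{(1+R)/2}$. Thus $g'$ is smooth up to the boundary, and:
\begin{equation}\label{newK}
K'\dd A'=\vartheta(K+\tau q_\delta)\dd A.
\end{equation}
By (\ref{kernel}), on the circle $|z|=\varrho$ we have:
$$1+r\partial_rw'=\int_{\partial\D}P(z,y)\dd\Xi'(y).$$
The left hand side is the density of $k_{g'}\dd s'$ with respect to $\dd\varphi$. This proves (v).

\smallskip

{\bf 5.} Let $z\in\bar\D_{1-\rho}$ and $y\in\D_R\cup\partial\D$. From (\ref{Phi}) and (\ref{kernel}):
$$G\big(\Phi(z),\Phi(y)\big)=G(z,y)+\tau G_{\tilde v}(z,y)+\OO(\tau^2\ell^2),\qquad|G_{\tilde v}(z,y)|\leq C\ell.$$
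Also, $\int|G_{\tilde v}-G_v|\dd|\Xi|(y)\leq C\delta\ell/\rho$, and the dilation by $\varrho$ in the definition of $w'$ changes the kernel by $\OO(\rho)$. Together with (\ref{green}), (\ref{H}) and (\ref{weak}), these bounds give:
$$w'\circ\Phi=w+\tau H+\OO(\tau^2\ell^2).$$
Since $\nabla\Phi=Id+\tau\nabla v_\delta+\OO(\tau^2\ell)$, we conclude by (\ref{moll}) that the matrix of $g'$ is:
\begin{equation}\label{newg}
e^{2w}\big(Id+2\tau E_\delta+\OO(\tau^2\ell^2)\big).
\end{equation}
This proves (ii), and shows that $\dd A'=\big(1+\tau\,\tr\,E_\delta+\OO(\tau^2\ell^2)\big)\dd A$. Now (iv) follows from (\ref{newK}). Finally, as $\tr\,E\geq 0$ and $|\nabla w|\leq C/\rho$ on $\D_{1-\rho/2}$:
$$\int_{\D_{1-\rho}}\tr\,E_\delta\;e^{2w}\dd z\leq\Big(1+C\frac{\delta}{\rho}\Big)\int_\D\tr\,E\;e^{2w}\dd z,$$
which gives (iii).
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s5}

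\noindent{\bf A proof of Theorem \ref{t1}.}
{\bf 1.} By uniformisation, we take $M=\bar\D$ and $g=e^{2w}|dx|^2$. For a cut-off function $\chi\in\mathcal{C}_c^\infty(\D,[0,1])$, replace $w$ by:
$$w-\int_\D G(\cdot,y)\,(1-\chi)K\dd A(y).$$
The new metric is smooth and has the curvature form $\chi K\dd A$. By (\ref{kernel}), the removed mass is spread uniformly over the boundary, so the hypotheses of Theorem \ref{t2} are preserved whenever they hold. As $\chi$ increases to $1$, the new metrics converge uniformly to $g$, and their values of $|M|$, $\omega_\pm$ converge as well.

We therefore assume that ${\rm supp}\,K\subset\D_{r_0}$, with $r_0<1$ as close to $1$ as we wish, and we put $r_1=(1+r_0)/2$. It suffices to construct the immersion on $\bar\D_{r_0}$. Indeed, the distortion of the dilation $x\mapsto r_0x$ in the original metric tends to $1$ as $r_0\to 1$.

Fix a small $\varepsilon>0$ and decompose:
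$$K\dd A=\kappa\zeta\dd A+m_+\nu_+-m_-\nu_-,\qquad|m_\pm-\omega_\pm|\leq\varepsilon.$$
Here $\zeta\in\mathcal{C}_c^\infty(\D_{r_0},[0,1])$, $m_\pm\geq 0$, and $\nu_\pm$ are probability measures with densities in $\mathcal{C}_c^\infty(\D_{r_0})$. To obtain this, approximate $\min\{K_+,\kappa\}$ from below by $\kappa\zeta$, and $K_-\dd A$ from above by $m_-\nu_-$. When $K\geq 0$ we take $m_-=0$. Let $\Theta=2\pi-m_+-\varepsilon$. By (\ref{ass}), $\kappa|M|<\Theta$ for small $\varepsilon$.

Define $\psi$ on $[0,1]$ by $\psi(1-\cos t)=\log(t/\sin t)$. This function is smooth and increasing, and:
\begin{equation}\label{psi}
\psi(0)=0,\qquad\psi'(1-\cos t)=\frac{1-t\cot t}{t\sin t}\geq\frac13.
\end{equation}
Observe that:
$$T_\varepsilon:=\psi\Big(\frac{\kappa|M|}{\Theta}\Big)+\log\frac{2\pi-\varepsilon}{\Theta}+\log\frac{2\pi-\varepsilon+m_-}{2\pi-\varepsilon}\;\to\;\log L\qquad\mbox{as }\;\varepsilon\to 0.$$

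\smallskip

{\bf 2.} For a small $\tau$, we apply Lemma \ref{step} repeatedly, starting from $(\Sigma_0,g_0)=(M,g)$. This produces discs $(\Sigma_n,g_n)$ and nonincreasing, nonnegative numbers $\kappa_n$, $\beta_n^\pm$, starting from $\kappa$, $m_\pm$. As long as $n\tau\leq T_\varepsilon+1$, they will satisfy:
\begin{equation}\label{ind}
\begin{split}
&\D_{1-n\tau^2}\subset\Sigma_n,\qquad e^{-C\sqrt\tau}g\leq g_n\leq e^{2n\tau+C\sqrt\tau}g,\\
&K_n\dd A_n=\kappa_n\zeta\dd A_n+\beta_n^+\nu_+-\beta_n^-\nu_-+\mathcal{R}_n\dd x,\qquad|\mathcal{R}_n|\leq C\sqrt\tau,
\end{split}
\end{equation}
where $\mathcal{R}_n=0$ outside $\D_{r_0}$. These bounds result from adding up $\OO(1/\tau)$ errors of size $\OO(\tau^{3/2})$.

All boundary rates below have $\lambda_-(\partial\Sigma_n)\leq 2\pi+m_-$, so $\int(k_{g_n})_-$ stays bounded by Lemma \ref{step} (v). Hence we can fix $C_0$ in advance, from the bounds (\ref{ind}) with $C\sqrt\tau$ replaced by $1$, and then take $\tau$ small. By induction all the discs are controlled, and $\int|\mathcal{R}_n|\leq\varepsilon$.

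There are three stages, which reduce $\kappa_n$, $\beta_n^+$ and $\beta_n^-$ in turn. Each step changes the active parameter by $\OO(\tau)$. A stage ends once this parameter is at most $\sqrt\tau$. We then set it to $0$ and move its contribution to $\mathcal{R}_n$.

\smallskip

{\bf 3.} In the first stage, let $x_n=\kappa_n|\Sigma_n|_{g_n}/\Theta<1$. By (\ref{ind}), condition (\ref{hyp}) holds for $\Sigma_n$, $\kappa_n$ and $\Theta$. By (\ref{psi}), the corresponding rate is $\Lambda=\Theta/\psi'(x_n)\leq 6\pi$. Take $E$ and $b$ from Lemma \ref{dual} (i), so that:
\begin{equation}\label{bbound}
0<b\leq\frac{6\pi}{|\Sigma_n|_{g_n}}+2\kappa.
\end{equation}
Apply Lemma \ref{step} with $a=\kappa_n\zeta$ and $p=-b\zeta$, and set $\kappa_{n+1}=\kappa_n-\tau b$. By (iv), the decomposition in (\ref{ind}) persists, and $\mathcal{R}_n$ changes by $\OO(\tau^{3/2})$. By (iii) and (\ref{b}):
\begin{equation}\label{decay}
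x_{n+1}\leq x_n-\frac{\tau\Lambda}{\Theta}+C\tau^{3/2},\qquad\mbox{so that:}\qquad\psi(x_{n+1})\leq\psi(x_n)-\tau+C\tau^{3/2}.
\end{equation}
As $\psi\geq 0$, the duration of this stage, meaning $\tau$ times its number of steps, is at most $\psi(x_0)+C\sqrt\tau$.

In the second stage, we use the first strain of Lemma \ref{dual} (ii), with $\nu=\nu_+$, $\beta=0$ and $\Theta_n=2\pi-\varepsilon-\beta_n^+$. We apply Lemma \ref{step} with $a=0$ and set $\beta_{n+1}^+=\beta_n^+-\tau\Theta_n$. Then $\Theta_{n+1}=(1+\tau)\Theta_n$, so the duration is at most $\log\frac{2\pi-\varepsilon}{\Theta}+C\tau$.

In the third stage, we use the second strain of Lemma \ref{dual} (ii), with $\nu=\nu_-$, $\beta=\beta_n^-$ and $2\pi-\varepsilon$ in place of $\Theta$. Each step multiplies $2\pi-\varepsilon+\beta_n^-$ by $1-\tau$, so the duration is at most $\log\frac{2\pi-\varepsilon+m_-}{2\pi-\varepsilon}$.

The process thus ends at some $n$ with $n\tau\leq T_\varepsilon+C\sqrt\tau$ and $|K_n|\leq C\sqrt\tau$.

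\smallskip

{\bf 4.} Let $\Upsilon$, $w$, $\Xi$ correspond to the final disc as in section \ref{s4}. The function:
\begin{equation}\label{flat}
w^\flat(z)=c_w+\frac{2\pi}{\Xi(\partial\D)}\int_{\partial\D}G(z,y)\dd\Xi(y)
\end{equation}
is harmonic in $\D$. By Lemma \ref{apriori}, $|w^\flat-w|\leq C\sqrt\tau$ on $\D_R$, where $R$ does not depend on $\tau$. Let $h$ be holomorphic in $\D$ with $|h'|=e^{w^\flat}$, and put $f=h\circ\Upsilon^{-1}$. By (\ref{ind}), on $\Upsilon(\D_R)\supset\bar\D_{r_0}$ we have:
\begin{equation}\label{end}
e^{-C\sqrt\tau}|\xi|_g\leq|df(\xi)|\leq e^{T_\varepsilon+C\sqrt\tau}|\xi|_g.
\end{equation}
We rescale $f$, and let $\tau\to 0$ and then $\varepsilon\to 0$. In view of step 1, the proof is complete. \qed

\medskip

\noindent{\bf A proof of Theorem \ref{t2}.}
Now $m_-=0$ and there is no third stage, so all boundary rates are nonnegative. By Lemma \ref{step} (v), every $(\Sigma_n,g_n)$ is convex. Then (\ref{flat}) and (\ref{kernel}) give:
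$$1+{\rm Re}\,\frac{zh''}{h'}=1+r\partial_rw^\flat=\frac{2\pi}{\Xi(\partial\D)}\int_{\partial\D}P(z,y)\dd\Xi(y)>0\qquad\mbox{in }\;\D.$$
By the classical criterion \cite[Section 2.5]{Du}, $h$ is univalent and $V=h(\D_R)$ is convex. Integrating (\ref{end}) along segments in $V$, we see that $f^{-1}:V\to(M,d_g)$ is $e^{C\sqrt\tau}$-Lipschitz. Also, for small $\varepsilon$ and $\tau$:
\begin{equation}\label{gap}
|V\setminus f(\bar\D_{r_0})|\leq(L+1)^2\,|M\setminus\D_{r_0}|.
\end{equation}

Choose the parameters of the construction along a sequence with $\chi\to 1$, $r_0\to 1$, $\varepsilon\to 0$ and $C\sqrt\tau\to 0$, and put $f_j(x)=f(r_0x)-f(0)$. In the original metric, the maps $f_j$ are $(L+o(1))$-Lipschitz, and:
$$\liminf_{j\to\infty}|f_j(x)-f_j(y)|\geq d_g(x,y).$$
A uniform limit $f_\infty$ of a subsequence satisfies the two claimed bounds. By (\ref{gap}), the convex hull of $f_j(M)$ has area $|f_j(M)|+o(1)$. Hence the compact set $f_\infty(M)$, which has positive area, has full measure in its convex hull. It is therefore convex. \qed

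\section{Proofs of Theorem \ref{t3} and Corollary \ref{c4}}\label{s6}

We first recall the lower bound, which is Milnor's argument \cite{Mi}:

\begin{lemma}\label{lower}
If $o\in M$ has distance $d$ from $\partial M$, then $\Dl(M)$ and $\Dg(M)$ are both at least $2\pi d/|\partial M|$.
\end{lemma}
\begin{proof}
Let $f$ be admissible in either definition. It is open in the interior of $M$, and its image contains the open disc of radius $d$ about $f(o)$. For an immersion this follows by lifting segments from $f(o)$, because the lifts are too short to reach $\partial M$. For a bi-Lipschitz map it follows since the disc avoids $f(\partial M)$.

By openness, $f(M)$ lies in the convex hull of the closed curve $f(\partial M)$. A closed curve is at least as long as the perimeter of its convex hull, so this one has length at least $2\pi d$.
\end{proof}

\begin{lemma}\label{gain}
Let $0\leq K\leq 1$ and $|M|=2\pi(1-\cos\alpha)$, where $\alpha$ lies in a compact interval $J\subset(0,\frac{\pi}{2})$. Assume that $M$ satisfies (\ref{eta}) with $\kappa=1$ and $\Theta=2\pi$. Then Theorems \ref{t1} and \ref{t2} hold with the constant $e^{-c}\alpha/\sin\alpha$, where $c>0$ depends only on $\eta$ and $J$.
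\end{lemma}
\begin{proof}
We run the construction of section \ref{s5} with $\kappa=1$. By (\ref{ind}) and (\ref{bbound}), there is $t_1>0$, depending only on $\eta$ and $J$, with the following property. Once the approximation parameters are small enough, all steps with $n\tau\leq t_1$ belong to the first stage, and $(\Sigma_n,g_n,\kappa_n,\Theta)$ satisfies (\ref{eta}) with $\eta/2$. Indeed, $\Sigma_n$ has almost full area in $M$, the metric $g_n$ is uniformly close to $g$, and $(\kappa_n,\Theta)$ is close to $(1,2\pi)$. This remains so if the constant $6\pi$ in (\ref{bbound}) is increased by $1$.

In these steps we use the rate $\Lambda+c$ from Lemma \ref{dual} (i). By (\ref{decay}) and (\ref{psi}), each of them decreases $\psi(x_n)$ by an additional $c\tau/(6\pi)$. The bound on the total duration thus improves by $ct_1/(6\pi)$, which does not depend on the approximation parameters.
\end{proof}

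\noindent{\bf A proof of Theorem \ref{t3}.}
{\bf 1.} The upper bounds are Theorems \ref{t1} and \ref{t2}. For (i), let $\theta=1-\omega_+/(2\pi)$ and $x_1=\theta(1-\cos\alpha)$. Take a smooth function $K\geq 1$ on $[0,x_1]$ with $2\pi\int_0^{x_1}(K-1)\dd x=\omega_+$, and consider the rotationally symmetric metric:
$$g=\frac{\dd x^2}{\gamma(x)^2}+\gamma(x)^2\dd\varphi^2,\qquad\gamma(x)^2=2x-2\int_0^x(x-y)K(y)\dd y.$$
It defines a smooth convex disc with curvature $K$ and area $2\pi x_1$, so it has the prescribed values of $\alpha$ and $\omega_+$. Moreover $\gamma^2\geq 2\theta x-x^2$, with convergence when $K-1$ concentrates at $x=0$. In this limit the radius $\int_0^{x_1}\gamma^{-1}\dd x$ tends to $\alpha$, and the boundary length tends to $2\pi\theta\sin\alpha$. Lemma \ref{lower} gives the lower bound $\alpha/(\theta\sin\alpha)=L$. For $\omega_+=0$ the disc is the cap, and the bound is attained.

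\smallskip

{\bf 2.} In (ii), assume that $M$ is not a cap. For discs with $K\leq 1$, equality in Bol's inequality $|\partial M|^2\geq 4\pi|M|-|M|^2$ holds only for caps of the unit sphere \cite[Section 4]{Os}. The inequality is thus strict for $M$.

View $M$ as a subset of a larger surface. By lower semicontinuity of perimeter, smooth sets $D_j\subset M$ with $|D_j|\to|M|$ have $\liminf|\partial D_j|\geq|\partial M|$. Hence (\ref{eta}) holds for some $\eta>0$, and Lemma \ref{gain} gives the strict inequalities. \qed

\medskip

\noindent{\bf A proof of Corollary \ref{c4}.}
The interior of $U$ lies in an open hemisphere. Using the gnomonic projection, exhaust it by an increasing sequence of smooth convex discs $M_j$. Their path distances agree with the spherical distance, and Theorem \ref{t2} applies to them with $\kappa=1$ and $\omega_\pm=0$. After translations, a subsequence of the resulting maps converges to a map of $U$ with distortion at most $\alpha/\sin\alpha$. Its image is a Hausdorff limit of convex sets, so it is convex.

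If $U$ is not a cap, then $|\partial U|>2\pi\sin\alpha$ by the isoperimetric theorem on the sphere. By lower semicontinuity of perimeter, (\ref{eta}) then holds with one $\eta>0$ for all $M_j$ with $j$ large. The gain in Lemma \ref{gain} is thus uniform in $j$, and it passes to the limit. \qed

\end{document}
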